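\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\M}{\mathscr M}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[A short proof of strong unique continuation]{A short proof of space-like strong unique continuation for fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35A02, 35B60, 35K05, 35R11}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arya, Banerjee, Danielli and Garofalo on space-like strong unique continuation for $(\p_t-\Delta)^s u=-Vu$, $0<s<1$. It rests on one identity for the Mellin transforms of the Hermite coefficients of $u$, and does not use the extension problem. The potential need only be bounded, and the solution is shown to vanish at all earlier times as well.
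\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

An equation has the strong unique continuation property when none of its nontrivial solutions has a zero of infinite order. For $-\Delta+V$ with $V$ bounded this property is classical. For local solutions of parabolic equations only a part of it survives. A zero of infinite order spreads over the time slice that contains it, see \cite{EF, EFV}, but the caloric functions supported in a strip constructed by Jones \cite{Jr} show that it need not spread to earlier times.

This note concerns the same question for the fractional powers $H^s$, $0<s<1$, of the heat operator $H=\p_t-\Delta_x$ in $\Rn\times\R$, $n\ge1$. Let $u$ belong to $\Dom(H^s)=\{u\in L^2(\R^{n+1})\mid H^su\in L^2(\R^{n+1})\}$ and satisfy
\begin{equation}\label{e0}
H^su=-Vu\qquad\text{a.e. in } B_1\times(-1,0].
\end{equation}
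We say that $w\in L^2(\R^{n+1})$ \emph{vanishes to infinite order} at $(0,0)$ if for every $k>0$
\begin{equation}\label{van}
\int_{B_r\times(-r^2,0)}|w|^2\,dxdt=O(r^k)\qquad\text{as } r\to0^+.
\end{equation}
This holds, in particular, if $|w(x,t)|\le C_k(|x|^2+|t|)^{k/2}$ for every $k$ and for $(x,t)$ near the origin with $t\le 0$. Under this pointwise assumption on $u$, Arya, Banerjee, Danielli and Garofalo proved in \cite[Theorem 1.1]{ABDG} that $u(\cdot,0)\equiv0$ in $\Rn$, provided that $V$ is bounded in $C^1$ when $s\ge1/2$, and in $C^2$ when $s<1/2$. We prove their theorem in the following stronger form.

\begin{thrm}\label{main}
Let $0<s<1$ and $V\in L^\infty(B_1\times(-1,0])$. If $u\in\Dom(H^s)$ satisfies \eqref{e0} and vanishes to infinite order at $(0,0)$, then $u=0$ a.e. in $\Rn\times(-\infty,0)$. In particular, $u(\cdot,0)\equiv0$ in $\Rn$.
\end{thrm}

The values $u(\cdot,0)$ are understood as in \cite{ABDG}; we recall their meaning at the end of the proof. The theorem shows that Jones' example, which concerns $s=1$, has no analogue in $\Dom(H^s)$ for $0<s<1$.

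The earlier results in this direction rely on the parabolic version \cite{NS, ST} of the Caffarelli--Silvestre extension \cite{CS}. When the equation holds globally, Banerjee and Garofalo \cite{BG} obtained backward propagation of zeros from a frequency formula of the type found by Poon \cite{Po}. For the local equation \eqref{e0}, the proof in \cite{ABDG} starts from the regularity theory of the extension problem. It establishes a monotonicity in time and the almost monotonicity of a localised frequency, derives a conditional doubling inequality, and performs a blowup. It then concludes with the unique continuation theorems of \cite{LLR, AV, EF}. In the later works \cite{BS, BGh}, on variable coefficients and on the order of vanishing, a Carleman estimate for the extension takes the place of the frequency, and a compactness argument is still needed.

The proof below uses none of these tools. For $f=H^su$ one has formally $H^{-z}u=H^{-z-s}f$. Differentiating this relation in $x$ and evaluating at the origin gives an identity between the Mellin transforms, in time, of the Hermite coefficients of $u$ and of $f$. When $u$ and $f$ vanish to infinite order, the identity holds in a whole left half-plane, and we use it twice. On vertical lines it gives a Carleman estimate, which applies to $u$ without any cutoff and shows that the coefficients of $u$ decay like $e^{-c/|t|}$ in an integral sense. At the poles of $\Gamma(z+s)$ it says that a full sequence of moments of each coefficient is zero. Together these two facts force the coefficients to vanish.

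Several of the ideas have antecedents. For $s=1$, Carleman estimates with the weights used here, and their link with Hermite expansions, are due to Escauriaza \cite{E} and Escauriaza and Vega \cite{EV}; see also \cite{KT}. Jerison and Kenig \cite{JK} reduced weighted estimates for complex powers of the Laplacian to bounds for quotients of Gamma functions. Carleman type inequalities for fractional powers of the backward heat operator were obtained by Stan \cite{St} through a high-dimensional limit, and we claim no novelty for the form of Lemma \ref{L:carl}. What matters here is that its constant is uniform in the parameter and that it needs no condition on the support. For $(-\Delta)^s$, arguments that avoid the extension were given by Seo \cite{Se} and, closest in spirit to this note, by Prasad \cite{Pr}. The latter proves strong unique continuation for critical potentials from the Jerison--Kenig estimates, the analyticity of $s$-harmonic functions and antilocality. Finally, the use of vanishing moments to exploit nonlocality goes back to M. Riesz \cite{Ri}. Its heat kernel version, for functions that vanish on an open set, appears in \cite{GU, FGKU} and, for parabolic operators, in \cite{LLY}.

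Section \ref{s:n} fixes the notation and contains two elementary lemmas. In Section \ref{s:main} we prove the identity (Lemma \ref{L:key}), deduce the Carleman estimate (Lemma \ref{L:carl}), and prove Theorem \ref{main}.

We note in closing that our argument is qualitative. It does not reprove the doubling inequalities for the extension problem in \cite{ABDG}, which are of independent interest.

\section{Notation and preliminaries}\label{s:n}

Functions may be complex valued, and $B_r$ is the ball of radius $r$ about the origin of $\Rn$. We write $\hat w(\xi,\sigma)=\int_{\R^{n+1}}e^{-2\pi i(\langle\xi,x\rangle+\sigma t)}w\,dxdt$. The operator $H^s$ is defined, with the principal branch of the power, by
\begin{equation}\label{Hs}
\widehat{H^su}=\zeta^s\,\hat u,\qquad \zeta=4\pi^2|\xi|^2+2\pi i\sigma.
\end{equation}

Besides basic Fourier analysis and the Beta and reflection formulas for $\Gamma$, we need two classical facts. The first concerns the heat kernel $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. For fixed $t>0$ the functions
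\[
\left(\frac{(2t)^{|\alpha|}}{\alpha!}\right)^{1/2}\frac{\p_x^\alpha G(x,t)}{G(x,t)},\qquad\alpha\in\mathbb N_0^n,
\]
are, up to sign, the normalised Hermite polynomials in $x/\sqrt{2t}$. They form an orthonormal basis of $L^2(\Rn,G(x,t)dx)$. For $w\in L^2(\R^{n+1})$ and a.e. $t>0$ we set
\[
w_\alpha(t)=\int_{\Rn}w(x,-t)\,\p_x^\alpha G(x,t)\,dx.
\]
Note the reversal of time: these coefficients describe $w$ in the past. Parseval's identity reads
\begin{equation}\label{pars}
\int_{\Rn}|w(x,-t)|^2G(x,t)\,dx=\sum_\alpha\frac{(2t)^{|\alpha|}}{\alpha!}|w_\alpha(t)|^2.
\end{equation}

The second fact concerns the Mellin transform $\M h(z)=\int_0^\infty h(t)t^{z-1}dt$. If $\gamma\in\R$ and $t^\gamma h$ belongs to $L^1\cap L^2((0,\infty),dt/t)$, then Plancherel's theorem in the variable $\log t$ gives
\begin{equation}\label{planch}
\int_0^\infty|t^\gamma h(t)|^2\,\frac{dt}t=\frac1{2\pi}\int_\R|\M h(\gamma+i\eta)|^2\,d\eta.
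\end{equation}

For $\la\in\R$ we use the weighted norm
\begin{equation}\label{norm}
\|w\|_\la^2\overset{def}{=}\int_0^\infty\!\!\int_{\Rn}t^{-2\la}|w(x,-t)|^2G(x,t)\,dx\,\frac{dt}t
=\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}\int_0^\infty\big|t^{\frac{|\alpha|}2-\la}w_\alpha(t)\big|^2\,\frac{dt}t,
\end{equation}
where the second equality comes from \eqref{pars}.

\begin{lemma}\label{L:flat}
Let $w\in L^2(\R^{n+1})$ satisfy \eqref{van}. Then $\|w\|_\la<\infty$ for every $\la\ge-\frac12$. Moreover, $\M w_\alpha(z)$ converges absolutely, and is holomorphic, in the half-plane $\Re z<\frac{|\alpha|+1}2$.
\end{lemma}

\begin{proof}
Let $N=2\la+1+\frac n2>0$. Since $(1+\rho)^Ne^{-\rho/4}$ is bounded for $\rho\ge0$, we have $t^{-2\la-1}G(x,t)\le C(|x|^2+t)^{-N}$. Splitting the region $|x|^2+t<1$ dyadically, we find
\[
\|w\|_\la^2\le C\|w\|_{L^2}^2+C\sum_{j\ge0}4^{(j+1)N}\int_{B_{2^{-j}}\times(-4^{-j},0)}|w|^2\,dxdt<\infty.
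\]
By \eqref{norm}, $t^\gamma w_\alpha\in L^2(dt/t)$ for every $\gamma\le\frac{|\alpha|+1}2$. The second assertion follows from the Cauchy--Schwarz inequality, with $\gamma<\Re z$ on $(0,1)$ and $\gamma=\frac{|\alpha|+1}2$ on $(1,\infty)$.
\end{proof}

\begin{lemma}\label{L:gamma}
Let $R(z)=\Gamma(z)/\Gamma(z+s)$ and $C_s=2R(\frac14)$. Then $|R(z)|\le C_s$ whenever $\Re z\in\frac14+\frac12\mathbb Z$.
\end{lemma}

\begin{proof}
In the whole half-plane $\Re z\ge\frac14$, the Beta integral $\Gamma(s)R(z)=\int_0^1r^{z-1}(1-r)^{s-1}dr$ gives $|R(z)|\le R(\frac14)$. On the remaining lines $\Re z\le-\frac14$, so that $1-s-z$ lies in that half-plane. The reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$ gives
\[
R(z)=\frac{\sin\pi(z+s)}{\sin\pi z}\,R(1-s-z)=(\cos\pi s+\sin\pi s\,\cot\pi z)\,R(1-s-z).
\]
On these lines $e^{2\pi iz}$ is purely imaginary, hence $|\cot\pi z|=|e^{2\pi iz}+1|/|e^{2\pi iz}-1|=1$. Thus $|R(z)|\le2R(\frac14)$.
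\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

We begin with the identity announced in the introduction. The test functions in its proof are suggested by the Poisson kernel of \cite{NS, ST}.

\begin{lemma}\label{L:key}
Let $u\in\Dom(H^s)$, and suppose that both $u$ and $f=H^su$ satisfy \eqref{van}. Then for every $\alpha\in\mathbb N_0^n$
\begin{equation}\label{key}
\frac{\M u_\alpha(z)}{\Gamma(z)}=\frac{\M f_\alpha(z+s)}{\Gamma(z+s)},\qquad\Re z<\frac{|\alpha|+1}2-s.
\end{equation}
\end{lemma}

\begin{proof}
For $p>0$ and $\Re\zeta>0$ we have
\[
\zeta^s\int_0^\infty t^{s-1}e^{-p/t}e^{-\zeta t}\,dt=p^s\int_0^\infty t^{-s-1}e^{-p/t}e^{-\zeta t}\,dt.
\]
For real $\zeta$ this is the substitution $t\mapsto p/(\zeta t)$, and the general case follows by analyticity. To gain decay as $t\to\infty$ we apply $-\p_p$ to both sides, obtaining
\begin{equation}\label{pair}
\zeta^s\int_0^\infty\vf_p(t)e^{-\zeta t}\,dt=\int_0^\infty\psi_p(t)e^{-\zeta t}\,dt,
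\end{equation}
where
\[
\vf_p(t)=t^{s-2}e^{-p/t},\qquad\psi_p(t)=\big(p^st^{-s-2}-sp^{s-1}t^{-s-1}\big)e^{-p/t}.
\]

Let $h$ be either $\vf_p$ or $\psi_p$. Then $t^{-m}h\in L^1\cap L^2((0,\infty),dt)$ for every $m\ge0$. The $L^1$ and $L^2$ norms of $\p_x^\alpha G(\cdot,t)$ are constant multiples of $t^{-|\alpha|/2}$ and $t^{-|\alpha|/2-n/4}$. Therefore $h(t)\p_x^\alpha G(x,t)$, extended by zero to $t\le0$, belongs to $L^1\cap L^2(\R^{n+1})$. Its Fourier transform is $(2\pi i\xi)^\alpha\int_0^\infty h(t)e^{-\zeta t}dt$, with $\zeta$ as in \eqref{Hs}. By Plancherel's theorem, for every $w\in L^2(\R^{n+1})$
\[
\int_0^\infty w_\alpha(t)h(t)\,dt=\int_{\R^{n+1}}\hat w(\xi,\sigma)\,(-2\pi i\xi)^\alpha\left(\int_0^\infty h(t)e^{-\zeta t}\,dt\right)d\xi d\sigma.
\]
By \eqref{Hs} and \eqref{pair}, the right-hand side is the same for $(w,h)=(f,\vf_p)$ and for $(w,h)=(u,\psi_p)$. Hence
\begin{equation}\label{dual}
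\int_0^\infty f_\alpha(t)\vf_p(t)\,dt=\int_0^\infty u_\alpha(t)\psi_p(t)\,dt,\qquad p>0.
\end{equation}

Now let $z$ be real, with $-s<z<\frac12-s$ and $z\ne0$. Euler's integral gives
\begin{align*}
\int_0^\infty p^z\vf_p(t)\,dp&=\Gamma(z+1)\,t^{z+s-1}=z\,\Gamma(z)\,t^{z+s-1},\\
\int_0^\infty p^z\psi_p(t)\,dp&=\big(\Gamma(z+s+1)-s\,\Gamma(z+s)\big)t^{z-1}=z\,\Gamma(z+s)\,t^{z-1}.
\end{align*}
Multiply \eqref{dual} by $p^z$ and integrate over $p>0$. Fubini's theorem applies to $\vf_p$ and to each of the two terms of $\psi_p$, because $\M f_\alpha(z+s)$ and $\M u_\alpha(z)$ converge absolutely by Lemma \ref{L:flat}. We obtain
\[
\Gamma(z)\,\M f_\alpha(z+s)=\Gamma(z+s)\,\M u_\alpha(z),
\]
which is \eqref{key} for these $z$. Since $1/\Gamma$ is entire, Lemma \ref{L:flat} shows that both sides of \eqref{key} are holomorphic in the stated half-plane. They therefore agree throughout it.
\end{proof}

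\begin{lemma}[Carleman estimate]\label{L:carl}
Let $u$ and $f$ be as in Lemma \ref{L:key}. Then for $\la=\frac54+\frac k2$, $k\in\mathbb N_0$,
\[
\|u\|_\la\le C_s\|f\|_{\la-s}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha$ and put $\gamma=\frac{|\alpha|}2-\la$. Then $\gamma\in\frac14+\frac12\mathbb Z$ and $\gamma<\frac{|\alpha|+1}2-s$. By \eqref{key} and Lemma \ref{L:gamma}, we have $|\M u_\alpha(z)|\le C_s|\M f_\alpha(z+s)|$ on the line $\Re z=\gamma$. Lemma \ref{L:flat} allows us to apply \eqref{planch} to both sides, and we find
\[
\int_0^\infty|t^\gamma u_\alpha(t)|^2\,\frac{dt}t\le C_s^2\int_0^\infty|t^{\gamma+s}f_\alpha(t)|^2\,\frac{dt}t.
\]
It remains to multiply by $2^{|\alpha|}/\alpha!$, sum over $\alpha$, and use \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=H^su$ and $K=\|V\|_{L^\infty}$. Since $|f|\le K|u|$ a.e. in $B_1\times(-1,0)$, the function $f$ also satisfies \eqref{van}. Thus Lemmas \ref{L:key} and \ref{L:carl} apply.

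\medskip

\noindent\emph{Step 1: exponential decay.} Fix $\delta\in(0,1)$ such that $C_s^2K^2\delta^{2s}\le\frac12$. For a.e. $(x,t)\in\Rn\times(0,\infty)$ we have
\begin{equation}\label{split}
t^{2s}|f(x,-t)|^2G(x,t)\le K^2\delta^{2s}|u(x,-t)|^2G(x,t)+e^{\frac1{4\delta}}\,t^{2s-\frac n2}e^{-\frac1{4t}}|f(x,-t)|^2.
\end{equation}
Indeed, if $|x|<1$ and $t<\delta$, the first term on the right suffices by \eqref{e0}. If $|x|\ge1$ or $t\ge\delta$, then $e^{-\frac{|x|^2}{4t}}\le e^{\frac1{4\delta}}e^{-\frac1{4t}}$, and the second term suffices.

Let $\la=\frac54+\frac k2$, so that $2\la+1=k+\frac72$. Inserting \eqref{split} in Lemma \ref{L:carl} gives
\[
\|u\|_\la^2\le\frac12\|u\|_\la^2+C_s^2e^{\frac1{4\delta}}\int_0^\infty\!\!\int_{\Rn}t^{-k}\,t^{2s-\frac{n+7}2}e^{-\frac1{4t}}|f(x,-t)|^2\,dxdt.
\]
The first term on the right is finite by Lemma \ref{L:flat}, so it can be absorbed. We then multiply by $1/(8^kk!)$ and sum over $k\ge0$. By monotone convergence,
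\[
\int_0^\infty\!\!\int_{\Rn}t^{-\frac72}e^{\frac1{8t}}|u(x,-t)|^2G(x,t)\,dxdt
\le2C_s^2e^{\frac1{4\delta}}\int_0^\infty\!\!\int_{\Rn}t^{2s-\frac{n+7}2}e^{-\frac1{8t}}|f(x,-t)|^2\,dxdt.
\]
The weight on the right is bounded on $(0,\infty)$ and $f\in L^2(\R^{n+1})$, so both sides are finite. In view of \eqref{pars}, for every $\alpha$
\begin{equation}\label{decay}
\int_0^\infty t^{|\alpha|-\frac72}e^{\frac1{8t}}|u_\alpha(t)|^2\,dt<\infty.
\end{equation}

\medskip

\noindent\emph{Step 2: vanishing moments.} Fix $\alpha$ and consider
\[
F(p)=\int_0^\infty u_\alpha(t)\,t^{-s-1}e^{-p/t}\,dt=\int_0^\infty u_\alpha(1/r)\,r^{s-1}e^{-pr}\,dr.
\]
The first integral converges absolutely and locally uniformly in the half-plane $\Re p>-\frac1{16}$. On $(0,1)$ this follows from \eqref{decay} and the Cauchy--Schwarz inequality, and on $(1,\infty)$ from the absolute convergence of $\M u_\alpha(-s)$. Hence $F$ is holomorphic in that half-plane, and
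\[
F^{(k)}(0)=(-1)^k\,\M u_\alpha(-s-k),\qquad k\in\mathbb N_0.
\]
Take $z=-s-k$ in \eqref{key}. The right-hand side is zero, because $1/\Gamma(-k)=0$. On the left, $1/\Gamma(-s-k)\ne0$, because $s$ is not an integer. (This is the point at which nonlocality is used.) Thus $F^{(k)}(0)=0$ for every $k$, and $F\equiv0$.

On the imaginary axis $F$ is the Fourier transform of the integrable function $u_\alpha(1/r)r^{s-1}\mathbf 1_{\{r>0\}}$, so $u_\alpha=0$ a.e. Since $\alpha$ is arbitrary, \eqref{pars} shows that $u=0$ a.e. in $\Rn\times(-\infty,0)$.

\medskip

\noindent\emph{Step 3: the slice $t=0$.} It only remains to recall what $u(\cdot,0)$ means in \cite{ABDG}. In $B_1$ it is the value of the representative of $u$ that is continuous in $B_1\times(-1,0]$. By Step 2, that representative is identically zero. In all of $\Rn$ it is the boundary value at $y=0$ of the extension of $u$ at time $t=0$, which is the Poisson integral (see \cite{NS, ST})
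\[
U((x,y),0)=\frac{y^{2s}}{4^s\,\Gamma(s)}\int_0^\infty\!\!\int_{\Rn}\tau^{-1-s}e^{-\frac{y^2}{4\tau}}\,G(x-x',\tau)\,u(x',-\tau)\,dx'd\tau.
\]
This integral involves $u$ only at negative times, so it vanishes for every $x\in\Rn$ and $y>0$. Hence $u(\cdot,0)\equiv0$ in $\Rn$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV}
G. Alessandrini \& S. Vessella, \emph{Remark on the strong unique continuation property for parabolic operators}, Proc. Amer. Math. Soc. \textbf{132} (2004), 499--501.

\bibitem{ABDG}
V. Arya, A. Banerjee, D. Danielli \& N. Garofalo, \emph{Space-like strong unique continuation for some fractional parabolic equations}, J. Funct. Anal. \textbf{284} (2023), no. 1, Paper No. 109723; arXiv:2203.07428.

\bibitem{BG}
A. Banerjee \& N. Garofalo, \emph{Monotonicity of generalized frequencies and the strong unique continuation property for fractional parabolic equations}, Adv. Math. \textbf{336} (2018), 149--241.

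\bibitem{BGh}
A. Banerjee \& A. Ghosh, \emph{Sharp asymptotic of solutions to some nonlocal parabolic equations}, arXiv:2306.00341.

\bibitem{BS}
A. Banerjee \& S. Senapati, \emph{The Calder\'on problem for space-time fractional parabolic operators with variable coefficients}, arXiv:2205.12509.

\bibitem{CS}
L. Caffarelli \& L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{E}
L. Escauriaza, \emph{Carleman inequalities and the heat operator}, Duke Math. J. \textbf{104} (2000), 113--127.

\bibitem{EF}
L. Escauriaza \& F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. \textbf{41} (2003), 35--60.

\bibitem{EFV}
L. Escauriaza, F. J. Fern\'andez \& S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. \textbf{85} (2006), 205--223.

\bibitem{EV}
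L. Escauriaza \& L. Vega, \emph{Carleman inequalities and the heat operator II}, Indiana Univ. Math. J. \textbf{50} (2001), 1149--1169.

\bibitem{FGKU}
A. Feizmohammadi, T. Ghosh, K. Krupchyk \& G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480.

\bibitem{GU}
T. Ghosh \& G. Uhlmann, \emph{The Calder\'on problem for nonlocal operators}, arXiv:2110.09265.

\bibitem{JK}
D. Jerison \& C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, with an appendix by E. M. Stein, Ann. of Math. (2) \textbf{121} (1985), 463--494.

\bibitem{Jr}
B. F. Jones, \emph{A fundamental solution for the heat equation which is supported in a strip}, J. Math. Anal. Appl. \textbf{60} (1977), 314--324.

\bibitem{KT}
H. Koch \& D. Tataru, \emph{Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients}, Comm. Partial Differential Equations \textbf{34} (2009), 305--366.

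\bibitem{LLR}
R.-Y. Lai, Y.-H. Lin \& A. R\"uland, \emph{The Calder\'on problem for a space-time fractional parabolic equation}, SIAM J. Math. Anal. \textbf{52} (2020), 2655--2688.

\bibitem{LLY}
R.-Y. Lai, Y.-H. Lin \& L. Yan, \emph{Entanglement principle and fractional Calder\'on problem for nonlocal parabolic operators}, arXiv:2510.18641.

\bibitem{NS}
K. Nystr\"om \& O. Sande, \emph{Extension properties and boundary estimates for a fractional heat operator}, Nonlinear Anal. \textbf{140} (2016), 29--37.

\bibitem{Po}
C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem{Pr}
H. Prasad, \emph{Strong unique continuation for fractional Schr\"odinger operators}, arXiv:2608.30232.

\bibitem{Ri}
M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

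\bibitem{Se}
I. Seo, \emph{Carleman inequalities for fractional Laplacians and unique continuation}, arXiv:1410.8079.

\bibitem{St}
D. Stan, \emph{Fractional powers of the backward heat operator and Carleman type inequalities}, arXiv:2504.11950.

\bibitem{ST}
P. R. Stinga \& J. L. Torrea, \emph{Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation}, SIAM J. Math. Anal. \textbf{49} (2017), 3893--3924.

\end{thebibliography}
\end{document}
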